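\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\CR}{\mathcal C}
\newcommand{\DR}{\mathcal D}
\newcommand{\PR}{\mathcal P}
\newcommand{\SR}{\mathcal S}
\newcommand{\TR}{\mathcal T}
\newcommand{\dx}{\,\mathrm dx}

\begin{document}

\title{\bf Two normalized solutions for Sobolev critical\\
Schr\"odinger systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the multiplicity theorem of Li, Liu and Zou for the system
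\[
\left\{\begin{aligned}
&-\Delta u+\lambda_1u=|u|^{p-2}u+\tfrac{\alpha\nu}{2^*}|u|^{\alpha-2}|v|^\beta u\quad\text{in }\RN,\\
&-\Delta v+\lambda_2v=|v|^{p-2}v+\tfrac{\beta\nu}{2^*}|u|^\alpha|v|^{\beta-2}v\quad\text{in }\RN,\\
&\|u\|_2=a,\quad\|v\|_2=b,
\end{aligned}\right.
\]
where $N\ge3$, $\nu>0$, $\alpha,\beta>1$, $\alpha+\beta=2^*$ and $2<p<2+4/N$. Under an explicit smallness condition, weaker than theirs, there are a ground state of negative energy and a mountain pass solution of positive energy. Both are found by direct minimization. The energy estimate for the second solution is obtained by taking, in a small ball, the pointwise maximum of the ground state and an Aubin--Talenti bubble. This produces no cross terms, and one computation covers all dimensions and exponents.
\end{abstract}

\section{Introduction and statement of results}

Binary Bose--Einstein condensates and two-mode optical beams are modelled by systems of the form
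\[
\left\{\begin{aligned}
-i\partial_t\Psi_1&=\Delta\Psi_1+|\Psi_1|^{p-2}\Psi_1+\tfrac{\alpha\nu}{\alpha+\beta}|\Psi_1|^{\alpha-2}|\Psi_2|^\beta\Psi_1,\\
-i\partial_t\Psi_2&=\Delta\Psi_2+|\Psi_2|^{p-2}\Psi_2+\tfrac{\beta\nu}{\alpha+\beta}|\Psi_1|^{\alpha}|\Psi_2|^{\beta-2}\Psi_2.
\end{aligned}\right.
\]
The flow preserves the $L^2$-norm of each component, so one looks for standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ with given masses and unknown frequencies. When the coupling is Sobolev critical, these \emph{normalized solutions} satisfy
\begin{equation}\label{main}
\left\{\begin{aligned}
&-\Delta u+\lambda_1u=|u|^{p-2}u+\frac{\alpha\nu}{2^*}|u|^{\alpha-2}|v|^\beta u\quad\text{in }\RN,\\
&-\Delta v+\lambda_2v=|v|^{p-2}v+\frac{\beta\nu}{2^*}|u|^\alpha|v|^{\beta-2}v\quad\text{in }\RN,\\
&\|u\|_2=a,\quad\|v\|_2=b.
\end{aligned}\right.
\end{equation}
Our standing assumptions are
\begin{equation}\label{ass}
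N\ge3,\qquad a,b,\nu>0,\qquad\alpha,\beta>1,\qquad\alpha+\beta=2^*:=\frac{2N}{N-2},\qquad2<p<2+\frac4N.
\end{equation}
For $w=(u,v)\in H:=H^1(\RN)\times H^1(\RN)$ put
\[
K(w):=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\qquad
L(w):=\|u\|_p^p+\|v\|_p^p,\qquad
Q(w):=\nu\int_{\RN}|u|^\alpha|v|^\beta\dx.
\]
The solutions of \eqref{main} are the critical points of the $C^1$ functional
\[
I:=\frac12K-\frac1pL-\frac1{2^*}Q\qquad\text{on}\qquad
\TR(a,b):=\{(u,v)\in H:\|u\|_2=a,\ \|v\|_2=b\}.
\]

\begin{definition}
A solution of \eqref{main} is a \emph{normalized ground state} if no solution has smaller energy $I$. Otherwise it is a \emph{normalized excited state}.
\end{definition}

For the scalar equation with an $L^2$-subcritical and a Sobolev critical power, Soave \cite{Soave} found a local minimizer and asked whether there is also a mountain pass solution. The difficulty is to show that the mountain pass level exceeds the local minimum by strictly less than the energy of one bubble. This was done by Jeanjean and Le \cite{JL} for $N\ge4$ and by Wei and Wu \cite{WW} for $N=3$. For systems, Gou and Jeanjean \cite{GJ} obtained two solutions in the Sobolev subcritical case, and critical self-interactions were treated in \cite{BLZ,ZZZ}.

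Two papers deal with \eqref{main} itself. Li, Liu and Zou \cite[Theorem 1.2]{LLZ} obtained two solutions under an explicit smallness condition, assuming $p<2+2/(N-2)$ when $N\ge5$. They construct Palais--Smale sequences by Ekeland's and Ghoussoub's principles, prove that both energy levels are monotone in the masses, and estimate the mountain pass level by different arguments for $N\ge4$ and $N=3$. Guo, He, Shuai and Zhong \cite{GHSZ} obtained two solutions for all $2<p<2+4/N$ and sufficiently small $\nu$, and they also allow different powers in the two equations. Their proof uses coupled rearrangements and a series of interaction estimates for the cross terms in the critical coupling. The aim of this note is to prove the theorem of \cite{LLZ} without any of these tools.

\subsection{The multiplicity theorem}

Let $\gamma_p:=N(p-2)/(2p)$ and $\theta:=p\gamma_p\in(0,2)$. The dilation $(t\star w)(x):=t^{N/2}w(tx)$, $t>0$, preserves the masses. It gives the fiber map
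\[
\Phi_w(t):=I(t\star w)=\frac{t^2}2K(w)-\frac{t^\theta}pL(w)-\frac{t^{2^*}}{2^*}Q(w),
\]
which satisfies $t\Phi_w'(t)=P(t\star w)$ with $P:=K-\gamma_pL-Q$. Set
\[
\PR(a,b):=\{w\in\TR(a,b):P(w)=0\},\qquad
\PR^\pm(a,b):=\{w\in\PR(a,b):\pm\Phi_w''(1)>0\}.
\]
With the constants $\CR(N,p)$ and $\SR_{\alpha,\beta}$ of \eqref{GN} and \eqref{Sob} below, define
\[
C_*:=\frac{p(2^*-2)}{2(2^*-\theta)\,\CR(N,p)^p}
\left(\frac{2^*(2-\theta)}{2(2^*-\theta)}\,\SR_{\alpha,\beta}^{2^*/2}\right)^{\frac{2-\theta}{2^*-2}},
\qquad
\Lambda:=\frac1N\,\nu^{-\frac{N-2}2}\SR_{\alpha,\beta}^{N/2}.
\]

\begin{theorem}\label{thm}
Assume \eqref{ass} and
\begin{equation}\label{small}
\nu^{\frac{2-\theta}{2^*-2}}\big(a^{p-\theta}+b^{p-\theta}\big)<C_*.
\end{equation}
Then \eqref{main} has two solutions $w_\pm=(u_\pm,v_\pm)$ with the following properties.
\begin{itemize}
\item[(1)] $w_+$ is a local minimizer of $I|_{\TR(a,b)}$ and a normalized ground state, and
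\[
I(w_+)=m(a,b):=\inf_{\PR^+(a,b)}I=\inf_{\PR(a,b)}I<0.
\]
\item[(2)] $w_-$ is a normalized excited state of mountain pass type:
\[
0<I(w_-)=l(a,b):=\inf_{\PR^-(a,b)}I=\min_{\gamma\in\Gamma}\max_{t\in[0,1]}I(\gamma(t))<m(a,b)+\Lambda,
\]
where $\Gamma$ is the set of continuous paths $\gamma:[0,1]\to\TR(a,b)$ with $\gamma(0)\in\PR^+(a,b)$ and $I(\gamma(1))\le2m(a,b)$. The minimum is attained by a path of radial functions.
\item[(3)] The functions $u_\pm,v_\pm$ are positive, radial and nonincreasing, and the four Lagrange multipliers are nonnegative. The multipliers are positive if $p<2+\frac2{N-2}$, which is always the case for $N=3,4$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.2]{LLZ}, including the explicit constant $C_0$ that \cite[Remark 1.1]{LLZ} gives in place of $C_*$. Indeed, dividing the two formulas yields
\[
\frac{C_0}{C_*}\le\CR(N,p)^{p-1}\Big(1+\frac{2-\theta}{2^*}\Big)\Big(\frac{2^*}2\Big)^{-\frac{2-\theta}{2^*-2}}<1.
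\]
Here $\CR(N,p)\le\SR^{-\gamma_p/2}<1$ by the H\"older and Sobolev inequalities, and the product of the last two factors is less than $1$ because $\log(2^*/2)>(2^*-2)/2^*$. So the conclusion also holds if $\CR(N,p)$ in the formula for $C_0$ is read as $\CR(N,p)^p$. For sufficiently small $\nu$, existence in the whole range $2<p<2+4/N$ is already in \cite{GHSZ}. The other theorems of \cite{LLZ}, which concern different parameter ranges, are not considered here.
\end{remark}

We now describe the proof. The main point is the inequality $l(a,b)<m(a,b)+\Lambda$. The usual test functions, going back to \cite{BN,Tar}, are sums of the first solution and a cut-off bubble, and the resulting cross terms have to be expanded. We take instead the \emph{maximum} of the first solution and an uncut bubble of scale comparable to $r^2$, inside a ball of radius $r$. The tail of the bubble outside the ball is then not needed, which saves Dirichlet energy of order $r^{N-2}$. All the losses are bounded by a constant times the volume $r^N$ of the ball. The estimate does not even use the equation satisfied by the first solution. Gluing by a maximum is familiar from the method of subsolutions, but we do not know of an earlier use for this estimate.

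The remaining steps adapt known ideas. The analysis of the fiber map is due to Soave \cite{Soave}. We minimize on a product of $L^2$-balls, as in \cite{BM,MS,JZZ}; for a local minimizer this is done in \cite{ZZZ}. Direct minimization at the upper level, with compactness from a comparison of two fibers, follows Wei and Wu \cite{WW}, and differentiating the maximum along the fiber is a device used in \cite{BS}. Lowering the mass of the first solution to make room for the bubble comes from \cite{JL}. Finally, we show that minimizers have full mass by a form of the added mass technique \cite{JS}, with the test function $\sqrt{u^2+\phi^2}$.

\subsection{Notations}

We write $\|\cdot\|_q$ for the norm of $L^q(\RN)$, and $c,C$ for positive constants that may change from line to line. A pair is \emph{symmetric decreasing} if both components are nonnegative, radial and nonincreasing. Besides elementary calculus in $H^1$ and the strong maximum principle, we use the following classical facts.

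\medskip
\noindent{\bf Gagliardo--Nirenberg and Sobolev inequalities.} Let $\CR(N,p)$ be the best constant in
\begin{equation}\label{GN}
\|u\|_p\le\CR(N,p)\|u\|_2^{1-\gamma_p}\|\nabla u\|_2^{\gamma_p},
\end{equation}
and let $\SR$ be the best constant in $\SR\|u\|_{2^*}^2\le\|\nabla u\|_2^2$. With $\SR_{\alpha,\beta}:=\big((\alpha/\beta)^{\beta/2^*}+(\beta/\alpha)^{\alpha/2^*}\big)\SR$ one has \cite{AMS}
\begin{equation}\label{Sob}
Q(w)\le\nu\,\SR_{\alpha,\beta}^{-2^*/2}K(w)^{2^*/2}.
\end{equation}
Equality holds for the bubble
\begin{equation}\label{Z}
Z(x):=c_0\,(\sqrt\alpha,\sqrt\beta)\,(1+|x|^2)^{-\frac{N-2}2},
\end{equation}
where we choose $c_0>0$ so that $K(Z)=1$.

\medskip
\noindent{\bf Rearrangement.} Replacing $(u,v)$ by the Schwarz rearrangements of $|u|$ and $|v|$ preserves the masses and $L$, does not increase $K$, and does not decrease $Q$ \cite[Theorem 3.4 and Lemma 7.17]{LL}. Hence it does not increase $\Phi_w(t)$ for any $t$.

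\medskip
\noindent{\bf Weak convergence.} The embedding $H^1_{rad}(\RN)\subset L^p(\RN)$ is compact \cite{Strauss}. If $w_n$ is bounded in $H$ and $w_n\to w$ a.e., then
\begin{equation}\label{BL}
Q(w_n)=Q(w)+Q(w_n-w)+o(1).
\end{equation}
This is the Brezis--Lieb lemma \cite[Theorem 2]{BL} for $j(\xi)=|\xi_1|^\alpha|\xi_2|^\beta$, which applies because $|j(\xi+\eta)-j(\xi)|\le\varepsilon|\xi|^{2^*}+C_\varepsilon|\eta|^{2^*}$ on $\R^2$ for every $\varepsilon>0$.

\medskip
\noindent{\bf Pohozaev identity.} Every solution $w\in H$ of \eqref{main} satisfies $P(w)=0$; see \cite{BeL,BL2}. This is needed only to identify $w_+$ as a ground state.

\subsection{Structure of the paper}

Section \ref{sec2} starts with a splitting inequality, the shape of the fibers, and a lemma showing that minimizers solve \eqref{main}. The ground state is obtained in Subsection \ref{sec21}. The energy estimate and the second solution are in Subsection \ref{sec22}.

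\section{Two solutions in the attractive case}\label{sec2}

From now on \eqref{ass} and \eqref{small} are in force. We work on the weakly closed set
\[
\DR:=\{(u,v)\in H:\|u\|_2\le a,\ \|v\|_2\le b\}.
\]
Put $A:=\frac1p\CR(N,p)^p(a^{p-\theta}+b^{p-\theta})$, $B:=\frac\nu{2^*}\SR_{\alpha,\beta}^{-2^*/2}$ and
\[
g(\rho):=\tfrac12\rho^2-B\rho^{2^*},\qquad h(\rho):=g(\rho)-A\rho^\theta.
\]
The function $g$ increases strictly on $[0,\rho_0]$, where $\rho_0^{2^*-2}=1/(2^*B)$, and then decreases strictly to $-\infty$. Its maximum is $g(\rho_0)=\Lambda$. The function $\rho^{-\theta}h(\rho)$ attains its maximum at the point $R$ given by $R^{2^*-2}=\frac{2-\theta}{2B(2^*-\theta)}$. This maximum equals $\frac{2^*-2}{2(2^*-\theta)}R^{2-\theta}-A$, and \eqref{small} says exactly that it is positive. Thus $h(R)>0$ and $Rh'(R)=\theta h(R)>0$.

By \eqref{GN} and \eqref{Sob}, every $w\in\DR$ with $K(w)=\rho^2$ satisfies $I(w)\ge h(\rho)$ and $P(w)\ge\rho h'(\rho)$. In particular,
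\begin{equation}\label{barrier}
I(w)\ge h(R)>0\quad\text{and}\quad P(w)>0\qquad\text{if }w\in\DR,\ K(w)=R^2.
\end{equation}
We shall solve the two minimization problems
\[
m:=\inf\{I(w):w\in\DR,\ K(w)\le R^2\},\qquad
l:=\inf_{w\in\DR\setminus\{0\}}J(w),\quad\text{where }J(w):=\sup_{t>0}\Phi_w(t).
\]
The following inequality gives compactness for both.

\begin{proposition}\label{split}
Let $w_n\in\DR$ be symmetric decreasing, with $K(w_n)$ bounded. Then there are a symmetric decreasing $w\in\DR$ and a number $k\ge0$ such that, along a subsequence,
\[
K(w_n)\to K(w)+k^2\qquad\text{and}\qquad
\liminf_{n\to\infty}\Phi_{w_n}(t)\ge\Phi_w(t)+g(kt)\quad\text{for all }t>0.
\]
\end{proposition}

\begin{proof}
Along a subsequence, $w_n\to w$ weakly in $H$, strongly in $L^p\times L^p$ and a.e., and $K(w_n-w)\to k^2$. Then $w\in\DR$ is symmetric decreasing, $K(w_n)\to K(w)+k^2$ and $L(w_n)\to L(w)$. By \eqref{BL} and \eqref{Sob}, $\limsup Q(w_n)\le Q(w)+2^*Bk^{2^*}$. Insert these relations in $\Phi_{w_n}(t)$.
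\end{proof}

\begin{lemma}\label{fiber}
We have $-\infty<m<0<l$. For each $w\in\DR\setminus\{0\}$ there are numbers
\[
0<t_+(w)<R/\sqrt{K(w)}<t_-(w)\le\infty
\]
such that $\Phi_w'>0$ on $(t_+,t_-)$ and $\Phi_w'<0$ outside $[t_+,t_-]$. Moreover:
\begin{itemize}
\item[(a)] $\Phi_w''(t_+)>0$, and $\Phi_w(t)\ge m$ whenever $t\le t_-$;
\item[(b)] if $Q(w)>0$, then $t_-<\infty$, $\Phi_w''(t_-)<0$ and $J(w)=\Phi_w(t_-)$; if $Q(w)=0$, then $t_-=J(w)=\infty$;
\item[(c)] if $P(w)=0$, then either $t_+=1$ and $K(w)<R^2$, or else $t_-=1$, $K(w)>R^2$ and $I(w)=J(w)\ge l$.
\end{itemize}
\end{lemma}

\begin{proof}
The function
\[
f(t):=t^{1-\theta}\Phi_w'(t)=K(w)t^{2-\theta}-\gamma_pL(w)-Q(w)t^{2^*-\theta}
\]
is negative near $0$, and it is positive at $R/\sqrt{K(w)}$ by \eqref{barrier}. If $Q(w)>0$, then $f'$ has exactly one zero and $f(\infty)=-\infty$, so $f$ has exactly two zeros $t_\pm$, both simple. If $Q(w)=0$, then $f'>0$, so $f$ has one simple zero $t_+$, and $\Phi_w(\infty)=\infty$.

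Since $\Phi_w(0^+)=0$, we have $\Phi_w<0$ on $(0,t_+]$. As $K(t_+\star w)<R^2$, it follows that $\min_{[0,R]}h\le m\le\Phi_w(t_+)<0$. On the other hand, $J(w)\ge h(R)>0$ by \eqref{barrier}. The remaining assertions follow from the sign of $\Phi_w'$.
\end{proof}

\begin{lemma}\label{solve}
Let $w=(u,v)\in\DR\setminus\{0\}$ be symmetric decreasing, and suppose that
\[
(+)\quad K(w)<R^2\ \text{ and }\ I(w)=m,\qquad\text{or}\qquad
(-)\quad t_-(w)=1\ \text{ and }\ I(w)=l.
\]
Then $w$ solves \eqref{main} with $u,v>0$ and $\lambda_1,\lambda_2\ge0$. If $p<2+\frac2{N-2}$, then $\lambda_1,\lambda_2>0$.
\end{lemma}

\begin{proof}
The two components are treated in the same way, so we argue for $u$.

\smallskip
\noindent\emph{Step 1: the masses are $a$ and $b$.}
Suppose $\|u\|_2<a$. Choose $\phi\in C_0^\infty(\RN)$ with $\|\phi\|_2^2=a^2-\|u\|_2^2$, and for $s>0$ put
\[
w_s:=\Big(\sqrt{u^2+(s\star\phi)^2},\,v\Big)\in\DR.
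\]
The pointwise inequalities $|\nabla\sqrt{u^2+\psi^2}|^2\le|\nabla u|^2+|\nabla\psi|^2$ and $(u^2+\psi^2)^{p/2}\ge u^p+|\psi|^p$ give
\[
K(w_s)\le K(w)+s^2\|\nabla\phi\|_2^2,\qquad L(w_s)\ge L(w)+s^\theta\|\phi\|_p^p,
\]
and clearly $Q(w_s)\ge Q(w)$. Since $\theta<2$, we obtain
\begin{equation}\label{add}
\Phi_{w_s}(t)\le\Phi_w(t)+\frac{(st)^2}2\|\nabla\phi\|_2^2-\frac{(st)^\theta}p\|\phi\|_p^p<\Phi_w(t)
\qquad\text{whenever $st$ is small.}
\end{equation}
In case $(+)$ take $t=1$. For small $s$ we get $K(w_s)<R^2$ and $I(w_s)<m$, which is impossible. In case $(-)$ we have $Q(w)>0$, and we take $t=t_-(w_s)$. From $\Phi_{w_s}'(t)=0$ we get $t^{2^*-2}\le K(w_s)/Q(w_s)$, so $t$ stays bounded as $s\to0$. Then \eqref{add} gives $J(w_s)<J(w)=l$ for small $s$, which is again impossible.

\smallskip
\noindent\emph{Step 2: the equation.}
We claim that $w$ is a local minimizer on $\DR$ of a functional $G$ that is $C^1$ near $w$ in $H$ and satisfies $G'(w)=I'(w)$. In case $(+)$ take $G=I$. In case $(-)$ we have $\Phi_w'(1)=0>\Phi_w''(1)$. The implicit function theorem gives a $C^1$ function $\tau$ near $w$ in $H$ with $\tau(w)=1$ and $\Phi_z'(\tau(z))=0>\Phi_z''(\tau(z))$. Put $G(z):=\Phi_z(\tau(z))$. By Lemma \ref{fiber}, $G=J$ on $\DR$ near $w$. Also $G'(w)=I'(w)+\Phi_w'(1)\tau'(w)=I'(w)$, which proves the claim.

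By Step 1 and the Lagrange multiplier rule on $\TR(a,b)$, $w$ solves \eqref{main}. Since $(su,v)\in\DR$ for $0<s\le1$, we have $-\lambda_1a^2=G'(w)[(u,0)]\le0$. The strong maximum principle, applied to $-\Delta u+\lambda_1u\ge0$, gives $u>0$.

\smallskip
\noindent\emph{Step 3: the strict sign.}
This is the radial case of a classical Liouville theorem \cite[Theorem 8.4]{QS}, and we include its proof. As functions of $r=|x|>0$, the components of $w$ solve a system of ordinary differential equations and are of class $C^2$. Suppose $\lambda_1=0$. Then $-(r^{N-1}u')'\ge r^{N-1}u^{p-1}$ and $u'\le0$, so
\[
-r^{N-1}u'(r)\ge\int_0^rs^{N-1}u(s)^{p-1}\,\mathrm ds\ge\frac{r^N}Nu(r)^{p-1}.
\]
The first inequality gives $-u'\ge cr^{1-N}$, and hence $u\ge cr^{2-N}$, for $r\ge1$. The two together give $(u^{2-p})'\ge(p-2)r/N$, and hence $u^{2-p}\ge cr^2$. As $r\to\infty$, these bounds are compatible only if $(N-2)(p-2)\ge2$.
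\end{proof}

\subsection{The local minimizer}\label{sec21}

\begin{proof}[\bf Proof of Theorem \ref{thm} (1), and of (3) for $w_+$]
By rearrangement, $m$ has a symmetric decreasing minimizing sequence. Proposition \ref{split} with $t=1$ gives a symmetric decreasing $w_+\in\DR$ and $k\ge0$ such that
\[
K(w_+)+k^2\le R^2,\qquad m\ge I(w_+)+g(k).
\]
Since $g(R)>h(R)>0$, we have $g\ge0$ on $[0,R]$. Therefore $I(w_+)=m<0$. In particular $w_+\ne0$, and $K(w_+)<R^2$ by \eqref{barrier}. By Lemma \ref{solve}, $w_+$ solves \eqref{main} and has the properties in (3). It is a local minimizer of $I$ on $\TR(a,b)$, so $P(w_+)=\Phi_{w_+}'(1)=0$.

By Lemma \ref{fiber}, $\PR(a,b)$ is the union of $\PR^+(a,b)$, where $K<R^2$ and thus $I\ge m$, and $\PR^-(a,b)$, where $I\ge l>0$. Hence $w_+\in\PR^+(a,b)$ and $m=m(a,b)=\inf_{\PR(a,b)}I$. All solutions lie in $\PR(a,b)$, so $w_+$ is a normalized ground state.
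\end{proof}

\subsection{The mountain pass solution}\label{sec22}

\begin{lemma}\label{cross}
If $\gamma$ is a continuous path in $\DR$ that starts at a point with $K\le R^2$ and ends at a point with $I<m$, then $\max I\circ\gamma\ge l$.
\end{lemma}

\begin{proof}
By Lemma \ref{fiber} (a), the endpoint has $t_-<1$, so $K>R^2$ and $P<0$ there. At the last time when $K=R^2$ we have $P>0$ by \eqref{barrier}. At some later time, therefore, $P=0$ and $K>R^2$. At that time $I\ge l$ by Lemma \ref{fiber} (c).
\end{proof}

We come to the energy estimate.

\begin{lemma}\label{key}
We have $l<m+\Lambda$.
\end{lemma}

\begin{proof}
Let $T>\rho_0$ be the positive zero of $g$, and fix a point $x_0$ with $|x_0|=1$. On the ball $|x-x_0|\le1/2$, both components of $w_+$ are bounded above, and bounded below by some $\mu>0$. For $0<r<1/2$ set
\[
\Omega:=\{|x-x_0|<r\},\qquad
Y(x)=(Y_1,Y_2)(x):=\varepsilon^{-\frac{N-2}2}Z\Big(\frac{x-x_0}\varepsilon\Big),\qquad
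\varepsilon:=\kappa r^2.
\]
By \eqref{Z}, $|Y|\le c_0\sqrt{2^*}\,\kappa^{(N-2)/2}$ on $\partial\Omega$. We fix $\kappa>0$, independent of $r$, so small that
\begin{equation}\label{bdry}
T|Y|<\mu/2\quad\text{on }\partial\Omega.
\end{equation}
Below, $r$ is small and the constants do not depend on $r$ or on $t\in[0,T]$.

The substitution $y=(x-x_0)/\varepsilon$ maps $\RN\setminus\Omega$ onto $\{|y|\ge1/(\kappa r)\}$. For large $|y|$ we have $|\nabla Z|^2\ge c|y|^{2-2N}$ and $|Z|^{2^*}\le C|y|^{-2N}$. Since $K(Z)=1$ and $Q(Z)=2^*B$, it follows that
\begin{equation}\label{tail}
\int_\Omega|\nabla Y|^2\dx\le1-cr^{N-2},\qquad
\frac\nu{2^*}\int_\Omega Y_1^\alpha Y_2^\beta\dx\ge B-Cr^N.
\end{equation}

\smallskip
\noindent\emph{Step 1: the path.}
By H\"older's inequality, $\int_\Omega|Y|^2\dx\le Cr^2$. Hence, for $0\le t\le T$,
\[
s_t:=1-\frac1{\min\{a,b\}^2}\int_\Omega|tY|^2\dx\in[\tfrac12,1].
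\]
Taking the maximum in each component, define
\[
\gamma(t):=\begin{cases}\max\{s_tw_+,\,tY\}&\text{in }\Omega,\\ s_tw_+&\text{in }\RN\setminus\Omega.\end{cases}
\]
Thus $\gamma(t)=s_tw_++(tY-s_tw_+)^+\chi_\Omega$, and the positive part vanishes on $\partial\Omega$ by \eqref{bdry}. Since $f\mapsto f^+$ is continuous on $H^1(\Omega)$, $\gamma$ is a continuous path in $H$, with $\gamma(0)=w_+$. The squared $L^2$-norm of its first component is at most $s_ta^2+\int_\Omega|tY|^2\dx\le a^2$, and likewise that of the second is at most $b^2$. So $\gamma$ lies in $\DR$.

\smallskip
\noindent\emph{Step 2: the energy along the path.}
Write $I(w)=\int_{\RN}\big(\frac12|\nabla w|^2-F(w)\big)\dx$, where
\[
F(\xi):=\frac1p\big(|\xi_1|^p+|\xi_2|^p\big)+\frac\nu{2^*}|\xi_1|^\alpha|\xi_2|^\beta.
\]
For $\xi_1,\xi_2\ge0$, the function $F$ is nondecreasing in each variable. Hence, a.e.\ in $\Omega$,
\[
|\nabla\gamma(t)|^2\le|\nabla(s_tw_+)|^2+t^2|\nabla Y|^2,\qquad
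F(\gamma(t))\ge F(tY),\qquad F(s_tw_+)\le C.
\]
Moreover, $s\mapsto I(sw_+)$ is Lipschitz on $[0,1]$, so $I(s_tw_+)\le m+C\int_\Omega|tY|^2\dx$. Therefore
\begin{align*}
I(\gamma(t))&\le I(s_tw_+)+\int_\Omega\Big(\frac{t^2}2|\nabla Y|^2-F(tY)+C\Big)\dx\\
&\le m+\int_\Omega\Big(\frac{t^2}2|\nabla Y|^2-F(tY)+C|tY|^2+C\Big)\dx.
\end{align*}
Because $p>2$, the function $C|\xi|^2-\frac1p(|\xi_1|^p+|\xi_2|^p)$ is bounded above on $\R^2$. We apply this with $\xi=tY(x)$, and then use \eqref{tail} and $|\Omega|=Cr^N$, to get
\begin{equation}\label{est}
I(\gamma(t))\le m+g(t)-ct^2r^{N-2}+Cr^N\qquad\text{for }0\le t\le T.
\end{equation}

\smallskip
\noindent\emph{Step 3: conclusion.}
Choose $r$ so small that
\[
Cr^N<\Lambda-g(\rho_0/2)\qquad\text{and}\qquad Cr^N<c(\rho_0/2)^2r^{N-2}.
\]
Then \eqref{est} gives $I(\gamma(t))<m+\Lambda$ for $t\le\rho_0/2$, and $I(\gamma(t))<m+g(t)\le m+\Lambda$ for $\rho_0/2\le t\le T$. In particular $I(\gamma(T))<m$. By Lemma \ref{cross}, $l\le\max I\circ\gamma<m+\Lambda$.
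\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm} (2), and of (3) for $w_-$]
The functional $J$ is invariant under dilations and does not increase under rearrangement. So $l$ has a symmetric decreasing minimizing sequence with $K(w_n)=1$. Proposition \ref{split} gives a symmetric decreasing $w\in\DR$ and $k\ge0$ such that $K(w)+k^2=1$ and
\begin{equation}\label{two}
l\ge\Phi_w(t)+g(kt)\qquad\text{for all }t>0.
\end{equation}
Suppose $k>0$. If $w=0$ or $t_-(w)\ge\rho_0/k$, then $\Phi_w(\rho_0/k)\ge m$ by Lemma \ref{fiber}. Taking $t=\rho_0/k$ in \eqref{two} gives $l\ge m+\Lambda$, contrary to Lemma \ref{key}. Otherwise $w\ne0$ and $t_-(w)<\rho_0/k$. Taking $t=t_-(w)$ then gives $l\ge J(w)+g(kt)>l$, which is absurd.

Hence $k=0$. Thus $w\ne0$, and \eqref{two} shows that $J(w)=l<\infty$. By Lemma \ref{fiber} (b), $t_-(w)$ is finite, and $w_-:=t_-(w)\star w$ satisfies condition $(-)$ of Lemma \ref{solve}. So $w_-$ solves \eqref{main}, belongs to $\PR^-(a,b)$ and has the properties in (3). Since $I\ge l$ on $\PR^-(a,b)$, we have $l=l(a,b)$. As $l>0>m$, the solution $w_-$ is a normalized excited state.

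Finally, Lemma \ref{cross} shows that $\max I\circ\gamma\ge l$ for every $\gamma\in\Gamma$. Let $t$ run from $t_+(w_-)$ to a value so large that $\Phi_{w_-}(t)\le2m$. After reparametrization, the radial path $t\mapsto t\star w_-$ belongs to $\Gamma$, and the maximum of $I$ on it is $I(w_-)=l$. This proves the min-max formula and the theorem.
\end{proof}

\end{document}
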